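# Deciding Lexicographic Objectives in Concurrent Stochastic Games

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study concurrent stochastic zero-sum games whose objectives are ranked lexicographically. Turn-based games with reachability and safety objectives can be solved by treating one objective after another and discarding suboptimal actions. Simultaneous moves defeat this method: optimal strategies need not exist, and the games are not determined. We prove that they are nevertheless decidable, for arbitrary ω-regular objectives. The lower and upper lexicographic values are computable. Whether some strategy guarantees a given vector is decidable in EXPSPACE, and in PSPACE for absorbing reachability and safety objectives. As a consequence, one can decide whether a player can keep the vector of probabilities outside any given convex semi-algebraic set. We also treat mean-payoff objectives in turn-based games. They are decidable if all averages are limits inferior. They are undecidable, even without randomness, if limits inferior and superior are mixed. All decision procedures come from one exact reduction, which removes the most important objective from any game with bounded prefix-independent Borel payoffs.

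## 1 Introduction

*Concurrent stochastic games* [24] are played on a finite state space by two adversaries, Max and Min. In each round they choose actions simultaneously, and the pair of actions determines a distribution over successor states. These games model synchronous systems in an uncertain environment, and they include turn-based stochastic games and Markov decision processes (MDPs).

A specification usually has several objectives, and often these are ranked. Chatterjee, Katoen, Weininger and Winkler [13] solved turn-based games with lexicographically ordered reachability and safety objectives. They asked what happens for parity and for quantitative objectives. Their method needs an optimal strategy for each objective before it can proceed to the next. Concurrent games may have none, and a lexicographic objective is sensitive to arbitrarily small losses. To the best of our knowledge, no algorithm was known for concurrent games even with two lexicographic reachability objectives.

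This work solves concurrent games with lexicographic ω-regular objectives and shows where decidability ends. Our contributions are the following.

- *Reduction.* For arbitrary bounded prefix-independent Borel payoffs, we reduce the lexicographic problem exactly to single-objective value problems (Theorem 1).
- *Decidability and complexity.* For ω-regular objectives in concurrent games, the lower and upper lexicographic values are computable, and the threshold problem is in EXPSPACE. It is in PSPACE for absorbing reachability and safety objectives (Theorem 2).
- *Beyond lexicographic order.* Every multi-objective query whose set of losing outcomes is convex and semi-algebraic is decidable in these games (Theorem 3).
- *Quantitative objectives.* Turn-based stochastic games with lexicographic lim inf mean payoffs are decidable (Theorem 4). Allowing lim sup as well makes the problem undecidable, already for non-stochastic games with 21 objectives (Theorem 5).

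*Technical contribution.* In a concurrent game, the optimal replies of Min depend on the mixed action of Max. We therefore pass to *arenas*, in which Max announces a mixed action and Min responds. At each state, Max either cannot attain the value of the first objective, or can strictly exceed it against every opponent, or can attain it without being able to exceed it. Only in the last case do the other objectives matter. There we replace the first objective by a condition on individual plays and enforce it through a finite bonus and a finite penalty. The main point is that this replacement is exact, although a lexicographic preference allows no trade-off.

**Related work.** We discuss (a) lexicographic objectives, (b) concurrent games, (c) multi-objective games and (d) mean-payoff games.

(a) The closest work is [13], from which we take the idea of restricting the game objective by objective. Its journal version [14] adds ω-regular objectives for MDPs. Fishburn [16] observed that the minimax theorem fails for matrix games with lexicographic utilities.

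(b) De Alfaro and Majumdar [2] express the value of one parity objective as a nested fixed point. Our Lemma 7 combines their formula with the operator method of Maitra and Sudderth [19]. See [4] for recent single-objective complexity bounds. Bordais, Bouyer and Le Roux characterize the states with optimal strategies for reachability [7], and subgame-optimal strategies for prefix-independent objectives [8]. Strategies that go beyond optimality are studied for recursive games in [3]. The single-objective notions of Section 3.1 are closely related to these works and serve here as tools. Our restart and martingale arguments follow the style of [8,17,18].

(c) In turn-based games, conjunctive queries are undecidable for deterministic strategies [15], decidable for two objectives in stopping games [10], and approximable [5]. We do not address them. Disjunctive queries in turn-based games are solved in [15,27], and Theorem 3 extends this line of work.

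(d) Non-stochastic lexicographic mean-payoff games are solved in [6], where the limit inferior is applied to the whole vector, and for two objectives in [11]. Conjunctions of mean-payoff conditions in stochastic games are treated in [12]. In non-stochastic games, positive combinations of lim inf conditions are decidable [26], while general Boolean combinations are not [25]. Theorem 5 borrows from [25] the idea of encoding counters by loop lengths that the opponent may challenge. The winning condition used there is not lexicographic, so a different construction is needed.

**Structure of this paper.** Section 2 defines games and arenas. Section 3 gives the reduction. Section 4 applies it to ω-regular objectives and Section 5 to mean payoffs. Section 6 concludes. Every proof that is only sketched is given in full in the appendix.

## 2 Preliminaries

**Notation.** We write $\mathcal D(X)$ for the set of distributions on a finite set $X$, and $p\cdot u=\sum_x p(x)u(x)$. For vectors, $\mathbf x<_{\rm lex}\mathbf y$ means that $\mathbf x$ is smaller at the first position where the two differ.

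Expectation respects this order: if a bounded random vector satisfies $\mathbf X\ge_{\rm lex}\mathbf x$ almost surely (a.s.), then $\mathbb E\mathbf X\ge_{\rm lex}\mathbf x$. Indeed, either $\mathbb EX_1>x_1$, or $X_1=x_1$ a.s. and we continue with the next position.

### 2.1 Basic Definitions

**Definition 1 (Game).** A *game* has a finite set $S$ of states. At each state $s$, both players have a finite nonempty set of actions, and each pair $(a,b)$ of actions has a rational distribution $P(s,a,b)\in\mathcal D(S)$. The game is *turn-based* if at every state one of the players has only one action.

**Strategies.** A strategy maps each history to a distribution over the available actions. As in [13], histories include the past actions of both players. We assume that every state stores the pair of actions that led to it, which costs a polynomial blow-up. Plays can then be identified with elements $s_0s_1\ldots$ of $S^\omega$. Strategies $\sigma$ of Max and $\tau$ of Min induce a probability $\mathbb P_s^{\sigma,\tau}$ and an expectation $\mathbb E_s^{\sigma,\tau}$ from each state $s$.

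**Objectives.** A *payoff* is a bounded Borel function on $S^\omega$. It is *prefix-independent* if deleting the first state of a play never changes it. We identify a property with its indicator function. An ω-regular property is given by a deterministic parity automaton. Special cases are reaching a set of states and avoiding it forever (safety). These are *absorbing* if the set consists of sinks. A *mean payoff* is the lim inf or the lim sup of the running averages of a rational weight function.

### 2.2 Lexicographic Games

**Definition 2 (Guarantee and Lex-Values).** Let $\mathbf f=(f_1,\dots,f_n)$ be a vector of payoffs. A strategy $\sigma$ *guarantees* $\mathbf x\in\mathbb R^n$ from $s$ if $\mathbb E_s^{\sigma,\tau}\mathbf f\ge_{\rm lex}\mathbf x$ for all $\tau$. The *threshold problem* asks whether Max has such a strategy. For a vector of properties, the *lower* and *upper lex-values* are
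$$\sup_\sigma\inf_\tau\mathbb E_s^{\sigma,\tau}\mathbf f\qquad\text{and}\qquad\inf_\tau\sup_\sigma\mathbb E_s^{\sigma,\tau}\mathbf f,$$
taken in $([0,1]^n,\le_{\rm lex})$.

The lower lex-value is the supremum of the vectors in $[0,1]^n$ that Max can guarantee.

*Example 1 (No optimal strategy and no determinacy, cf. [16]).* Both players pick 1 or 2, and the game moves to a sink. The objectives are to reach $S_1$ and to reach $S_2$. The pair $(1,1)$ leads to $S_1$ only, the pair $(2,2)$ to $S_2$ only, and the other pairs to neither. If Max plays 1 with probability $\xi$, then Min chooses between $(\xi,0)$ and $(0,1-\xi)$. So Max guarantees $(0,1-\xi)$ if $\xi>0$, but only $(0,0)$ if $\xi=0$. The lower lex-value $(0,1)$ is not attained.

Now let a fair coin choose between this game and its dual, in which the players are exchanged and the outcomes complemented. Max guarantees $(\frac12,\frac12-\varepsilon)$ for every $\varepsilon>0$. But each strategy of Max loses a positive amount in the first game, and Min can answer by losing less in the dual. This pushes the outcome below $(\frac12,\frac12)$. The same holds with the roles exchanged. If we append any third objective, the lower lex-value is $(\frac12,\frac12,0)$ and the upper one is $(\frac12,\frac12,1)$. △

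### 2.3 Arenas

**Definition 3 (Arena).** An *arena* has a finite set $S$ of states and, at each state, a nonempty and possibly infinite set of *moves*. Each move has a finite nonempty set of *responses*, which are distributions on $S$. In each round Max picks a move, Min sees it and picks a response $p$, and the next state is drawn from $p$. A *subarena* is an arena obtained by deleting states, moves and responses.

Strategies in arenas are deterministic functions of the history. A pair of strategies thus generates a finitely branching tree, and no measurability issues arise. In the *arena of a game*, the moves at $s$ are the mixed actions $\xi$ of Max. The responses to $\xi$ are the distributions $p_{\xi,b}=\sum_a\xi(a)P(s,a,b)$, one for each action $b$ of Min.

**Lemma 1.** *Max can guarantee $\mathbf x$ in a game if and only if Max can guarantee $\mathbf x$ in its arena.*

*Proof.* States store actions. So once the strategy of Max is fixed, the sequence of states determines the history in both models. Hence the strategies of Max correspond to each other, and so do the deterministic strategies of Min. By Kuhn's theorem, a randomized strategy of Min is a mixture of deterministic ones, and expectation respects $\le_{\rm lex}$. ∎

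Let $f$ be a single prefix-independent payoff on an arena, with *value* $\operatorname{val}(f)(s)=\sup_\sigma\inf_\tau\mathbb E_s^{\sigma,\tau}f$. For a history $h$ consistent with $\sigma$, let $\sigma_h$ be the continuation of $\sigma$ after $h$. Put $g_\sigma(h)=\inf_\tau\mathbb E^{\sigma_h,\tau}f$, starting from the last state of $h$. Continuations after different histories can be chosen independently. This gives
$$g_\sigma(h)=\min_p\sum_{s'}p(s')\,g_\sigma(h\,\sigma(h)\,p\,s'),\qquad \operatorname{val}(f)(s)=\sup_m\min_p\;p\cdot\operatorname{val}(f),\tag{1}$$
where $p$ ranges over the responses to $\sigma(h)$ and to the move $m$ at $s$, respectively.

Let $h_t$ be the history at time $t$. By (1), $g_\sigma(h_t)$ is a bounded submartingale against every $\tau$. By Lévy's zero-one law, $\mathbb E[f\mid h_t]\to f$ a.s. Hence
$$f\ \ge\ \lim_t g_\sigma(h_t)\quad\text{a.s.}\tag{2}$$

**Lemma 2 (Switching).** *Let $W$ be a prefix-independent Borel property of an arena.*

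*(a) If $W$ has value 1 at every state, then Max can ensure $W$ a.s. from every state.*

*(b) If $\inf_\tau\mathbb P^{\sigma_h,\tau}(W)=0$ for every history $h$ consistent with $\sigma$, then $\mathbb P^{\sigma,\tau}(W)=0$ for some $\tau$.*

*(c) Suppose Max can ensure $W$ a.s. from every state. Let $\mathbf f$ be prefix-independent, with $f_1=-K$ outside $W$ and $f_1\ge1-K$ on $W$, for some constant $K$. Then every vector that Max can guarantee is guaranteed by a strategy that also ensures $W$ a.s.*

*Proof (Sketch).* In each case the player changes strategy as soon as the prospects become poor, and Lévy's law handles the plays on which this never happens. See Appendix A.1. ∎

## 3 Lexicographic Games with Prefix-Independent Payoffs

Fix an arena $\mathcal A$ and prefix-independent payoffs $f_1,\dots,f_n$, and let $v=\operatorname{val}(f_1)$. We first describe the strategies that attain $v$. We then use this description to eliminate $f_1$.

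### 3.1 Characterizing Optimal and Strict Strategies

**Definition 4 (Optimal, Strict, Critical).** A strategy $\sigma$ is *optimal* from $s$ if $\mathbb E_s^{\sigma,\tau}f_1\ge v(s)$ for all $\tau$. It is *strict* if $\mathbb E_s^{\sigma,\tau}f_1>v(s)$ for all $\tau$. Let $O$ be the set of states with an optimal strategy. Let $C\subseteq O$ consist of those without a strict strategy. We call them *critical*.

*Example 2 (Strict strategies).* In the hide-or-run game (see [1]), Min hides or runs, and Max waits or throws. The pair (wait, hide) repeats the round, (throw, run) leads to a safe sink, and the other pairs lead to a bad sink. The value of avoiding the bad sink is 0. Yet by throwing with probability $2^{-t}$ in round $t\ge1$, Max stays safe with positive probability against every opponent. So Max guarantees $(0,1)$, whatever the second objective is. △

**Definition 5 (Restricted Arenas).** A response $p$ at $s$ is *tight* if $p\cdot v=v(s)$. For $Y\subseteq S$, a move at $s$ is *$Y$-admissible* if all its responses satisfy $p\cdot v\ge v(s)$ and all its tight responses are supported in $Y$.

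- $\mathcal A[Y]$ keeps the states in $Y$, the $Y$-admissible moves, and their tight responses.
- For $Y\subseteq O$, $\mathcal A\langle Y\rangle$ keeps the states in $Y$, the $O$-admissible moves, and those of their tight responses that are supported in $Y$.

By (1), every admissible move has a tight response. So $\mathcal A[Y]$ is a subarena as soon as every state of $Y$ has a $Y$-admissible move. In contrast, $\mathcal A\langle Y\rangle$ may contain a move without responses, and then it is not a subarena.

Playing admissible moves is not enough for optimality, as [13] already shows for turn-based games. We also need a condition on infinite plays. Let
$$\ell=\liminf_t v(s_t),\qquad \mathsf{Lo}=\{f_1<\ell\},\qquad\mathsf{Hi}=\{f_1>\ell\}.$$
A strategy of Max in a subarena is *sound* if $\mathsf{Lo}$ has probability 0 against every strategy of Min in that subarena. Continuations of sound strategies are sound.

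In a subarena with only tight responses, $v(s_t)$ is a martingale with finitely many values. So it is a.s. eventually constant, and
$$\mathbb E_s^{\sigma,\tau}f_1-v(s)=\mathbb E_s^{\sigma,\tau}[f_1-\ell].\tag{3}$$

**Lemma 3.** *$\mathcal A[O]$ is a subarena. Every optimal strategy from a state of $O$ restricts to a sound strategy of $\mathcal A[O]$.*

*Proof.* Let $\sigma$ be optimal from $s$, let $m$ be its first move, and let $p$ be a response to $m$. By (1),
$$v(s)=g_\sigma(s)\le\sum_{s'}p(s')\,g_\sigma(smps')\le p\cdot v.$$
If $p$ is tight, equality holds throughout, so the continuation is optimal from every state in the support of $p$. Hence $m$ is $O$-admissible. By induction, along the histories of $\mathcal A[O]$ the strategy $\sigma$ picks $O$-admissible moves and $g_\sigma(h_t)=v(s_t)$. Now (2) gives $f_1\ge\ell$ a.s. ∎

Call a response $p$ at $s$ *profitable* in either of two cases:

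- $p\cdot v=v(s)+\delta$ with $\delta>0$;
- $p$ is tight and is supported in $O$ but not in $C$.

After a profitable response, Max can make the conditional expectation of $f_1$ exceed $v(s)$ against every opponent. In the first case Max continues within $\delta/2$ of the value. In the second case Max continues optimally, and strictly from the states outside $C$.

**Lemma 4 (Lifting).** *Let $\mathcal B$ be a subarena with only tight responses, such that every deleted response to a move of $\mathcal B$ is profitable. Every sound strategy of $\mathcal B$ from $s$ extends to an optimal strategy $\hat\sigma$ of $\mathcal A$. Moreover, if $\mathbb E_s^{\hat\sigma,\tau}f_1=v(s)$, then a.s. the play stays in $\mathcal B$ and $\mathsf{Hi}$ does not occur.*

*Proof.* Follow the sound strategy until the first time $T$ at which Min picks a deleted response, and then continue as just described. Up to time $T$, the play agrees with a play of $\mathcal B$ against some strategy of Min. So $f_1\ge\ell$ a.s. on $\{T=\infty\}$, and optional stopping gives
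$$v(s)=\mathbb E\big[v(s_T)1_{T<\infty}+\ell\,1_{T=\infty}\big].$$
On $\{T<\infty\}$, the conditional expectation of $f_1$ given $h_T$ exceeds $v(s_T)$. Both claims follow. ∎

**Lemma 5.** *$\mathcal A\langle C\rangle$ is a subarena to which Lemma 4 applies. Every optimal strategy from a state of $C$ restricts to a sound strategy of $\mathcal A\langle C\rangle$. Against every sound strategy of $\mathcal A\langle C\rangle$, Min has a strategy in $\mathcal A\langle C\rangle$ under which $\mathsf{Hi}$ has probability 0.*

*Proof.* Every deleted response to an $O$-admissible move is profitable. If all responses to such a move at $s\in C$ were deleted, Max would have a strict strategy from $s$, which is impossible. This proves the first claim. The second follows from Lemma 3.

For the third, lift the sound strategy by Lemma 4. It starts in $C$, so the lifted strategy is not strict. Hence some $\tau$ achieves equality, and this $\tau$ is as required. ∎

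The next lemma determines $O$ and $C$ from single-objective values. The empty set is understood to satisfy both conditions.

**Lemma 6.** *(a) $O$ is the greatest set $Y$ such that $\mathcal A[Y]$ is a subarena in which $1-1_{\mathsf{Lo}}$ has value 1 at every state.*

*(b) $C$ is the greatest set $Y\subseteq O$ such that $\mathcal A\langle Y\rangle$ is a subarena in which $1_{\mathsf{Hi}}-1_{\mathsf{Lo}}$ has value at most 0 at every state.*

*Proof.* (a) The set $O$ qualifies by Lemma 3. If $Y$ qualifies, Lemma 2(a) gives sound strategies of $\mathcal A[Y]$ from all its states. The deleted responses to $Y$-admissible moves are profitable, so Lemma 4 shows $Y\subseteq O$.

(b) Suppose Max could guarantee some $\delta>0$ for $1_{\mathsf{Hi}}-1_{\mathsf{Lo}}$ in $\mathcal A\langle C\rangle$. By Lemma 5, sound strategies exist from all states of $C$. By Lemma 2(c) with $K=1$, a sound strategy guarantees $\delta$. This contradicts the last claim of Lemma 5. So $C$ qualifies.

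Now let $Y$ qualify, and let $\sigma$ be optimal from $s\in Y$. By Lemma 3, $\sigma$ restricts to a sound strategy of $\mathcal A\langle Y\rangle$. Its continuations are sound and the values are at most 0. So after every history, Min can make the probability of $\mathsf{Hi}$ arbitrarily small. By Lemma 2(b), some $\tau$ makes it 0. Then (3) gives $\mathbb E_s^{\sigma,\tau}f_1=v(s)$, so $\sigma$ is not strict. Hence $Y\subseteq C$. ∎

### 3.2 Algorithm for Prefix-Independent Payoffs

Let $n\ge2$, and fix $K$ with $|f_i|\le K-1$ for all $i\ge2$. Define
$$f_2'=\begin{cases}-K&\text{on }\mathsf{Lo},\\ K&\text{on }\mathsf{Hi},\\ f_2&\text{otherwise,}\end{cases}\qquad\qquad\mathbf f'=(f_2',f_3,\dots,f_n).$$
These payoffs are again prefix-independent.

**Theorem 1 (Reduction).** *Let $s\in C$ and $\mathbf y\in\mathbb R^{n-1}$. Max can guarantee $(v(s),\mathbf y)$ for $\mathbf f$ in $\mathcal A$ from $s$ if and only if Max can guarantee $\mathbf y$ for $\mathbf f'$ in $\mathcal A\langle C\rangle$ from $s$.*

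*Proof.* "If": By Lemmas 5 and 2(c), some sound strategy guarantees $\mathbf y$. Lift it to $\hat\sigma$ by Lemma 4, and take any $\tau$. If the expectation of $f_1$ exceeds $v(s)$, we are done. Otherwise it equals $v(s)$, and a.s. the play stays in $\mathcal A\langle C\rangle$ and avoids $\mathsf{Lo}$ and $\mathsf{Hi}$. Then $\mathbb E(f_2,\dots,f_n)=\mathbb E\mathbf f'\ge_{\rm lex}\mathbf y$.

"Only if": Let $\sigma$ guarantee $(v(s),\mathbf y)$. It is optimal, so it restricts to a sound strategy of $\mathcal A\langle C\rangle$. Let $\tau$ be a strategy of Min in this subarena.

Suppose first that $\mathbb P^{\sigma,\tau}(\mathsf{Hi})=0$. Then $\mathbb Ef_1=v(s)$ by (3), and therefore $\mathbb E\mathbf f'=\mathbb E(f_2,\dots,f_n)\ge_{\rm lex}\mathbf y$.

Suppose now that $\mathbb P^{\sigma,\tau}(\mathsf{Hi})>0$. Let $\tau'$ follow $\tau$ until the first history $h$ with $\mathbb E^{\sigma,\tau}[f_2'\mid h]>K-1$. There it switches to a strategy that avoids $\mathsf{Hi}$ a.s. against $\sigma_h$, which exists by Lemma 5. By Lévy's law, almost every play of $(\sigma,\tau)$ in $\mathsf{Hi}$ has such a prefix $h$. So the switch has positive probability, and $\mathbb P^{\sigma,\tau'}(\mathsf{Hi})=0$. After the switch, $f_2'\le K-1$ a.s. Applying the first case to $\tau'$, we get
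$$\mathbb E^{\sigma,\tau}f_2'>\mathbb E^{\sigma,\tau'}f_2'\ge y_1.\qquad∎$$

> **Algorithm 1.** *Input:* arena $\mathcal A$, payoffs $\mathbf f$, state $s$, vector $\mathbf x$.
>
> For $k=1,\dots,n$:
> 1. Compute $v=\operatorname{val}(f_k)$ in $\mathcal A$. Compute $O$ and $C$ for $f_k$ by Lemma 6.
> 2. If $x_k<v(s)$, return *yes*.
> 3. If $x_k>v(s)$ or $s\notin O$, return *no*.
> 4. If $s\notin C$ or $k=n$, return *yes*.
> 5. Replace $\mathcal A$ by $\mathcal A\langle C\rangle$ and $f_{k+1}$ by $f'_{k+1}$.

**Corollary 1.** *Given exact single-objective values, Algorithm 1 decides whether Max can guarantee $\mathbf x$ from $s$.*

*Proof.* Steps 2–4 are correct by the definitions of $v$, $O$ and $C$. Step 5 is correct by Theorem 1. ∎

*Example 3.* In the first game of Example 1, the first value is 0 and the initial state is critical. In $\mathcal A\langle C\rangle$, a move $\xi>0$ has only the response $b=2$, while $\xi=0$ has both responses. The second value is 1, and no strategy attains it. Note that $\mathcal A\langle C\rangle$ does not arise from deleting actions of the game. △

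## 4 Lexicographic ω-Regular Objectives

To run Algorithm 1, we need exact values in arenas with infinitely many moves. We show that they are definable in the first-order theory of the reals.

### 4.1 Values of Priority Payoffs

Fix priorities $c\colon S\to\{1,\dots,d\}$. For a play, let $\mathrm{Top}$ consist of the states of greatest priority among those visited infinitely often. A vector $r\in[-K,K]^S$ *represents* a prefix-independent payoff $f$ if, under every pair of strategies, a.s. $f=r(s)$ for all $s\in\mathrm{Top}$.

Let $\Phi(x)(s)=\sup_m\min_p p\cdot x$. For $x_1,\dots,x_{2d}\in[-K,K]^S$, define
$$\Psi(x_1,\dots,x_{2d})(s)=\max\Big\{\Phi(x_{2c(s)-1})(s),\ \min\big\{r(s),\Phi(x_{2c(s)})(s)\big\}\Big\}.$$
We write $\mu$ and $\nu$ for least and greatest fixed points in $[-K,K]^S$.

**Lemma 7.** *In every arena, if $r$ represents $f$, then*
$$\operatorname{val}(f)=\nu x_{2d}.\,\mu x_{2d-1}\cdots\nu x_2.\,\mu x_1.\,\Psi(x_1,\dots,x_{2d}).$$

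*Proof (Sketch).* The formula describes a parity game in which Max may claim the current reward and Min may accept the claim. By Lévy's law, this game has value $\operatorname{val}(f)$. See Appendix A.2. ∎

### 4.2 Theoretical Implications: Decidability and Complexity

**Theorem 2 (Decidability).** *Consider concurrent stochastic games with lexicographic ω-regular objectives.*

1. *For rational $\mathbf x$, the threshold problem is in EXPSPACE. So is comparing $\mathbf x$ with the lower or the upper lex-value.*
2. *These problems are in PSPACE for any number of absorbing reachability and safety objectives. They are also in PSPACE if the number of automata and their numbers of priorities are bounded.*
3. *Both lex-values are computable vectors of algebraic numbers. In particular, it is decidable whether a given game is determined.*

*Proof (Sketch).* A product construction makes all objectives representable with one priority function. Every payoff that Algorithm 1 creates is again representable. By Lemmas 6 and 7, the whole run of the algorithm is described by a sentence over the reals with $O(d)$ quantifier alternations. See Appendix A.3. ∎

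In general the problems are PSPACE-hard [13].

### 4.3 Avoiding a Convex Set

**Theorem 3.** *Let $\mathbf f$ be a vector of $n$ ω-regular properties of a concurrent game. Let $L\subseteq\mathbb R^n$ be a convex set, given by a quantifier-free formula over the reals. Within the space bounds of Theorem 2, one can decide whether Max has a strategy $\sigma$ with $\mathbb E_s^{\sigma,\tau}\mathbf f\notin L$ for all $\tau$.*

*Proof.* We claim that such a strategy exists if and only if there is an affine map $\mathbf a\colon\mathbb R^n\to\mathbb R^{n+1}$ such that $\mathbf a<_{\rm lex}\mathbf 0$ on $L$ and Max can guarantee $\mathbf 0$ for $\mathbf a\circ\mathbf f$. The condition is sufficient because $\mathbf a$ commutes with expectation.

Conversely, let $\sigma$ avoid $L$. By Kuhn's theorem, the set $U=\{\mathbb E_s^{\sigma,\tau}\mathbf f\}_\tau$ is convex. We separate it from $L$ lexicographically, as in [21], choosing the components of $\mathbf a$ one by one. Start with $H=\mathbb R^n$.

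- If $H\cap L$ is empty, let all remaining components be $0$.
- Otherwise, if $H\cap U$ is empty, let all remaining components be $-1$.
- Otherwise $\dim H\ge1$, and some affine function is nonconstant on $H$, nonnegative on $H\cap U$ and nonpositive on $H\cap L$. Take it as the next component, and replace $H$ by its zero set in $H$.

The last case occurs at most $n$ times. We obtain $\mathbf a\ge_{\rm lex}\mathbf 0$ on $U$ and $\mathbf a<_{\rm lex}\mathbf 0$ on $L$, which proves the claim.

The sentence of Appendix A.3 remains correct when the rewards and $K$ are variables. So we can quantify existentially over the coefficients of $\mathbf a$ and a large enough $K$. This adds a bounded number of alternations. ∎

Theorem 3 covers disjunctions of strict and non-strict probability thresholds, and thresholds on conditional probabilities. By complementation, it also decides conjunctive queries when the opponent must reveal its strategy first.

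## 5 Lexicographic Mean-Payoff Objectives

### 5.1 Limits Inferior

For weights $w\colon S\to\mathbb R^e$, let $\mathrm{MP}$ be the vector of the limits inferior of the running averages. Call a payoff *monotone* if it equals $\varphi\circ\mathrm{MP}$ for a bounded, coordinatewise nondecreasing, semi-algebraic function $\varphi$. All coefficients and weights are real algebraic numbers.

**Lemma 8.** *In a turn-based game, the value of a monotone payoff is computable.*

*Proof (Sketch).* Min can cycle through memoryless strategies and thereby enforce all the bounds that each of them enforces separately. This gives a first-order description of the value. See Appendix A.4. ∎

**Theorem 4.** *The threshold problem is decidable for turn-based stochastic games with lexicographic lim inf mean payoffs.*

*Proof.* We run Algorithm 1. By (1), each action of Max satisfies $p\cdot v\le v(s)$. So a mixed action is admissible exactly when all actions in its support are. Hence every subarena that occurs is the arena of a turn-based game.

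The given payoffs are monotone. Add $-v$ as a further weight. In a subarena with only tight responses, its mean payoff is a.s. $-\ell$. So $f_1-\ell$ is a.s. equal to a nondecreasing semi-algebraic function of $\mathrm{MP}$. It follows that $1-1_{\mathsf{Lo}}$, $1_{\mathsf{Hi}}-1_{\mathsf{Lo}}$ and $f_2'$ are a.s. equal to monotone payoffs. By induction this holds in every iteration, and Lemma 8 supplies all values. ∎

### 5.2 Mixing Limits Inferior and Superior

Reachability and safety together form a class that is closed under exchanging the players. For mean payoffs, the same closure requires both kinds of limit.

**Theorem 5 (Undecidability).** *It is undecidable whether Max can guarantee $\mathbf 0$ in a non-stochastic turn-based game with 21 lexicographic mean payoffs, each a lim inf or a lim sup of weights in $\{-1,0,1\}$.*

*Proof (Sketch).* Min repeatedly simulates a two-counter machine and collects a reward after each simulation. Max may challenge a step. A challenge drains one budget of each player at the same rate, and Min's budget runs out first exactly if the step was incorrect. See Appendix A.5. ∎

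## 6 Conclusion and Future Work

We showed that lexicographic ω-regular objectives are decidable in concurrent stochastic games, although these games lack both determinacy and optimal strategies. The result extends to all queries with a convex semi-algebraic losing set. For mean payoffs in turn-based games, limits inferior are decidable and mixed limits are not.

Three questions are left open. First, we do not know whether the EXPSPACE bound is tight. Second, Theorem 1 applies to lim inf mean payoffs in concurrent games, but we cannot yet compute the single-objective values it requires there. Third, Lemma 4 uses that Max observes the actions of Min, so games with hidden actions need another argument.

## A Appendix – Full Proofs

### A.1 Proof of Lemma 2 (Switching)

(a) At each state, fix a strategy $\sigma$ that ensures $W$ with probability at least $3/4$. Max follows it until a history $h$ with $g_\sigma(h)<1/2$ occurs, and then restarts with the strategy fixed for the current state. Let $q$ be the probability that a phase ends in a restart. Since $g_\sigma$ is a submartingale, $3/4\le q/2+(1-q)$, so $q\le1/2$. Hence a.s. there is a last phase. In that phase, (2) gives $1_W\ge1/2$ a.s.

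(b) Min picks a strategy under which $W$ has probability at most $1/4$. When the conditional probability of $W$ exceeds $1/2$, Min restarts in the same way. By the maximal inequality for martingales, each phase ends in a restart with probability at most $1/2$. Hence a.s. there is a last phase. In that phase, Lévy's law gives $1_W\le1/2$ a.s.

(c) Let $\sigma$ guarantee $\mathbf x$, and let $g_\sigma$ refer to $f_1$. Let $\sigma'$ follow $\sigma$ until the first history $h$ with $g_\sigma(h)<1-K$, and then switch to a strategy that ensures $W$ a.s. On plays without a switch, (2) gives $f_1\ge1-K$ a.s. So $\sigma'$ ensures $W$ a.s.

Fix $\tau$. If the switch has probability 0, then $\sigma'$ and $\sigma$ have the same outcome against $\tau$. Otherwise let $\tau'$ follow $\tau$ up to the switch, and then hold the expectation of $f_1$ against $\sigma_h$ below $1-K$. After the switch, $\sigma'$ obtains at least $1-K$. Hence $\mathbb E^{\sigma',\tau}f_1>\mathbb E^{\sigma,\tau'}f_1\ge x_1$. ∎

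### A.2 Proof of Lemma 7 (Fixed-Point Formula)

Define the *claim game* as follows. At state $s$, Max picks a move and decides whether to *claim*. After a claim, Min may stop the game with payoff $r(s)$. If the game is not stopped, Min picks a response as usual. The round receives the *mark* $2c(s)$ if Max claimed, and $2c(s)-1$ otherwise.

An infinite play pays $K$ if the greatest mark seen infinitely often is even, and $-K$ otherwise. So it pays $K$ exactly if Max claims infinitely often at states in $\mathrm{Top}$.

*Step 1: The value of the claim game is the fixed point.* Let $\Gamma_j(x_{j+1},\dots,x_{2d})$ be the variant in which a round with mark $i>j$ ends the game, with payoff $x_i$ at the new state. We show by induction on $j$ that its sup-inf and inf-sup values both equal the result of taking the $j$ innermost fixed points of $\Psi$. The game $\Gamma_0$ lasts one round and has value $\Psi$.

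Let $j>0$ be even. Let $H(x)$ be the value of $\Gamma_{j-1}(x,x_{j+1},\dots,x_{2d})$. The map $H$ is monotone. Let $x^*$ be its greatest fixed point. Split each play of $\Gamma_j$ into phases, where a phase ends with each round of mark $j$.

In phase $i\ge1$, let Max play within $\varepsilon2^{-i}$ of the value of $\Gamma_{j-1}(x^*,x_{j+1},\dots,x_{2d})$. Let $X_i$ be the entry of $x^*$ at the state where phase $i$ ends, if it ends, and the payoff of the play otherwise. By induction on $i$, $\mathbb EX_i\ge x^*(s)-\varepsilon$. Plays with infinitely many phases pay $K$, so the payoff is at least $\limsup_iX_i$. By the reverse Fatou lemma, the sup-inf value is at least $x^*$.

Let $y$ be the inf-sup value of $\Gamma_j$. Min can play almost optimally for $\Gamma_{j-1}(y,x_{j+1},\dots,x_{2d})$ in the first phase, and almost optimally for $\Gamma_j$ afterwards. So $y\le H(y)$, and the Knaster–Tarski theorem gives $y\le x^*$.

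For odd $j$, exchange the players and use the least fixed point. The claim game itself is $\Gamma_{2d}$.

*Step 2: The value of the claim game is $\operatorname{val}(f)$.* Let $\sigma$ be a strategy in the arena. In the claim game, let Max follow $\sigma$ and claim at time $t$ whenever $r(s_t)\ge g_\sigma(h_t)-\varepsilon$. If Min stops at time $T$, the payoff is at least $g_\sigma(h_T)-\varepsilon$. If Min never stops, then by (2) Max a.s. claims at all late visits to $\mathrm{Top}$, and the payoff is $K$. By optional stopping, the expected payoff is at least $g_\sigma(s)-\varepsilon$. So the value of the claim game is at least $\operatorname{val}(f)$.

Conversely, take a strategy of Max in the claim game, and let $\sigma$ be the same strategy without the claims. Let $\tau$ be any strategy of Min in the arena. In the claim game, let Min follow $\tau$ and stop at the first claim with $r(s_t)\le\mathbb E^{\sigma,\tau}[f\mid h_t]+\varepsilon$. By Lévy's law, this inequality a.s. holds at all late visits to $\mathrm{Top}$. So almost every play that is not stopped has finitely many claims in $\mathrm{Top}$, and it pays $-K\le f$. The expected payoff is therefore at most $\mathbb E^{\sigma,\tau}f+\varepsilon$. So the value of the claim game is at most $\operatorname{val}(f)$. ∎

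### A.3 Proof of Theorem 2 (Decidability)

*Priorities.* Take the product of the game with the automata. A *colour* is a pair of an automaton and one of its priorities. Let $d$ be the number of colours. Each step emits one colour per automaton.

We add a latest appearance record: the state stores a list of all colours, and each step moves the emitted colours to the front. The priority $c$ of the new state is the greatest position that an emitted colour had before this update. Let $r_i=1$ if the greatest priority of automaton $i$ among the first $c$ colours is even, and let $r_i=0$ otherwise.

Suppose that $k$ colours recur in a play. Eventually they fill the first $k$ positions. From then on $c\le k$, with equality infinitely often. So $r_i$ represents the $i$-th objective, which is prefix-independent in the product. The added information is a function of the history, so it does not affect what Max can guarantee.

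The product has exponential size, and $d$ is polynomial. If the numbers of automata and priorities are bounded, the product has polynomial size and $d$ is bounded. For absorbing reachability and safety objectives no product is needed. There we take $d=1$ and let $r_i(s)$ be the truth value of objective $i$ on a play that stays at $s$.

*The sentence.* Pass to the arena by Lemma 1. For each iteration $k$ of Algorithm 1, introduce variables for the value vector $v_k$, for a vector $\tilde r_k$ representing the current $k$-th payoff, and for 0/1 vectors encoding $O_k$ and $C_k$. The arena of iteration $k$ is described by two conditions.

- An action $b$ gives a response to $\xi$ if and only if, for all $j<k$, the distribution $p_{\xi,b}$ is tight for $v_j$ and supported in $C_j$.
- A mixed action $\xi$ is a move if and only if, for all $j<k$, it is $O_j$-admissible in the arena of iteration $j$.

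Both conditions are quantifier-free and of polynomial length in the size of the product. The same holds for the subarenas in Lemma 6, with $Y$ as a further variable. So in all these arenas, the graph of $\Psi$ is definable with a bounded number of quantifier alternations.

In a subarena of iteration $k$ with only tight responses, a.s. $\ell=v_k(s')$ for all $s'\in\mathrm{Top}$. Thus $\mathsf{Lo}$ and $\mathsf{Hi}$ are a.s. determined by comparing $\tilde r_k(s')$ with $v_k(s')$. It follows that the two payoffs in Lemma 6 and the payoff $f'_{k+1}$ are represented by vectors with quantifier-free definitions. So Lemma 7 applies to every value the algorithm needs.

The statement $x=\nu y.H(y)$ is expressed by $H(x)=x\wedge\forall y\,(H(y)=y\to y\le x)$, and dually for $\mu$. Each fixed point therefore doubles the formula and adds a bounded number of alternations. The maximality conditions of Lemma 6 also add a bounded number.

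We obtain a formula $\mathrm{Def}_k$ that uniquely determines the variables of iteration $k$ from those of earlier iterations. It has $O(d)$ alternations, and its length is $2^{O(d)}$ times a polynomial in $n$ and the size of the product. By Corollary 1, Max can guarantee $\mathbf x$ if and only if there are values of the variables that satisfy every $\mathrm{Def}_k$ and for which steps 2–4 return *yes*. This sentence still has $O(d)$ alternations.

*Complexity.* By Renegar's algorithm [23], a sentence of length $N$ with $\omega$ quantifier blocks and polynomials of bounded degree is decidable in parallel time $N^{O(\omega)}$, and hence in space $N^{O(\omega)}$. This gives EXPSPACE in general and PSPACE in the two special cases.

The lower lex-value is the least upper bound of the guaranteed vectors in $[0,1]^n$. So it is definable with a bounded number of further alternations. By quantifier elimination, it is algebraic and computable. For the upper lex-value, exchange the players and complement the objectives. ∎

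### A.4 Proof of Lemma 8 (Monotone Payoffs)

Let $F=\varphi\circ\mathrm{MP}$, and write MD for memoryless deterministic. For an end component $E$ of an MDP, consider the distributions on the state-action pairs of $E$ that satisfy flow conservation. Let $Q(E)$ consist of all vectors bounded above by the mean weight of such a distribution. It is a closed, downward closed polyhedron. We use four known facts.

1. Under every strategy in an MDP, a.s. the recurring state-action pairs form an end component $E$, and $\mathrm{MP}\in Q(E)$. Indeed, a.s. all limit points of the empirical frequencies satisfy flow conservation [9].
2. For $\theta\in Q(E)$, Max can ensure $\mathrm{MP}\ge\theta$ a.s. within $E$ [9].
3. In a finite turn-based game, if a prefix-independent Borel property has positive value somewhere, then Max ensures it a.s. from some state [17].
4. In a finite turn-based game, if Max's objective is a conjunction of conditions $\mathrm{MP}_i\ge\theta_i$, then the game is determined [20] and Min has an MD strategy that is optimal from all states. This follows from [18], since the complementary objective is prefix-independent and submixing.

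For $u\in\mathbb R^S$, call an MD strategy $\tau$ of Min *$u$-decreasing* if $p\cdot u\le u(s)$ for every transition $p$ at every state $s$ of the MDP induced by $\tau$. Then $u$ is constant on each end component of this MDP. Let $Q(\tau,z)$ be the union of the sets $Q(E)$ over the end components on which $u=z$.

Call $u$ a *bound* if for every $\theta$ there is a $u$-decreasing $\tau$ such that $\theta\notin Q(\tau,z)$ for all $z<\varphi(\theta)$. There are finitely many MD strategies and end components, so this is a first-order condition on $u$. It remains to show that $v=\operatorname{val}(F)$ is the least bound.

*Every bound $u$ satisfies $u\ge v$.* Min cycles through all $u$-decreasing MD strategies in phases of at least one step. Phase $i$, with strategy $\tau$, ends once the coordinatewise minimum of the running averages seen during the phase is within $1/i$ of $Q(\tau,u(s_t))$. By Fact 1, each phase ends a.s.

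The process $u(s_t)$ is a supermartingale, so it is a.s. eventually equal to some $z$. For every $\varepsilon>0$, the vector $\mathrm{MP}$ exceeds the minimum of a late phase by at most $\varepsilon$ in each coordinate. Since $Q(\tau,z)$ is closed and downward closed, $\mathrm{MP}\in Q(\tau,z)$ for every $u$-decreasing $\tau$. Taking $\theta=\mathrm{MP}$ in the definition of a bound gives $F\le z$ a.s. Hence $\mathbb EF\le u(s)$.

*The vector $v$ is a bound.* Fix $\theta$, and delete the actions of Min with $p\cdot v>v(s)$. By (1), Min keeps an action at every state, and $v(s_t)$ is now a supermartingale. Let $W$ be the event that $\mathrm{MP}\ge\theta$ and that the states with $v<\varphi(\theta)$ have limit frequency 1.

Suppose $W$ has positive value somewhere in the restricted game. By Fact 3, Max ensures it a.s. from some state. Choose such a state $s$ with $v(s)$ minimal. The winning strategy visits only states from which $W$ is ensured a.s., so $v(s_t)\ge v(s)$. As $v(s_t)$ is a supermartingale, it is constant. Hence $F\ge\varphi(\theta)>v(s)$ a.s.

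In the full game, each deleted action raises the expectation of $v$ by at least some fixed $\delta>0$. If Min uses one, Max continues within $\delta/2$ of the value. So Max secures $\min\{\varphi(\theta),v(s)+\delta/2\}>v(s)$, a contradiction.

Thus $W$ has value 0 everywhere. By Fact 4, some $v$-decreasing MD strategy $\tau$ gives $W$ probability 0 from all states. By Fact 2, $\theta\notin Q(\tau,z)$ for all $z<\varphi(\theta)$. ∎

### A.5 Proof of Theorem 5 (Undecidability)

A two-counter machine is a finite graph whose transitions increment, decrement or zero-test a counter. It has an initial state and a different halting state, and every non-halting state has an outgoing transition. A path from the initial state is *valid* if, starting from zero, no counter becomes negative and all zero tests are correct. It is undecidable whether a valid path reaches the halting state [22].

*The game.* To *loop* at a vertex means to repeat its self-loop any number of times before moving on. The game proceeds in rounds of four stages.

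1. Max loops at $I_1$ and then at $I_2$. Then Min loops at $I_3$.
2. Min loops $t_0$ times at the *load* vertex.
3. In steps $k=1,2,\dots$, Min picks the next transition of a path from the initial state. Min then loops $t_k$ times at a vertex that records this transition and the parity of $k$. After each step, Max may *challenge* an applicable test $j$ by looping at a vertex for $j$. The stage ends after a challenge, or when the halting state is reached without one.
4. Min loops at the *cash* vertex, and the next round begins.

Let $\delta_l^c\in\{-1,0,1\}$ be the effect of the $l$-th transition on counter $c$. After step $k$, put
$$D=\sum_{l=0}^k(-1)^lt_l,\qquad N_c=\sum_{l=1}^k\delta_l^c\,t_l.$$
Let $L_1,\dots,L_8$ be the forms $\pm D$, $\pm(D-t_0)$, $\pm N_1$, $\pm N_2$. Test $j$ asserts $L_j\le0$. The applicable tests after step $k$ are:

- $\pm D$ if $k$ is odd, and $\pm(D-t_0)$ if $k$ is even;
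- $-N_1$ and $-N_2$;
- $N_c$, if the $k$-th transition zero-tests counter $c$.

Each self-loop of stages 2 and 3 contributes a fixed number in $\{-1,0,1\}$ to $L_j$. Let $L_j^+$ and $L_j^-$ count the iterations in the current round that contribute $+1$ and $-1$. Then $L_j=L_j^+-L_j^-$.

The 21 objectives are listed below in order of importance. All other weights are 0.

| Objective | Limit | Weights |
|---|---|---|
| $\mathsf{idle}_1,\mathsf{idle}_2$ | sup | $-1$ on the loop at $I_1$, respectively $I_2$ |
| $\mathsf{busy}$ | inf | $+1$ on all edges except the loops at $I_1,I_2,I_3$ and the challenge loops |
| $\mathsf{own}_1,\dots,\mathsf{own}_8$ | inf | $+1$ on loops counted by $L_j^+$, and $-1$ on challenge loop $j$ |
| $\mathsf{opp}_1,\dots,\mathsf{opp}_8$ | sup | $-1$ on loops counted by $L_j^-$, and $+1$ on challenge loop $j$ |
| $\mathsf{debt}$ | sup | $-1$ on the load loop, and $+1$ on the cash loop |
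| $\mathsf{cash}$ | inf | $-1$ on the cash loop |

In each of the two cases below, one player has a deterministic strategy that enforces a lexicographic bound on every play. The bound then also holds in expectation against randomized opponents.

*Case 1: A valid halting path exists.* We show that Min enforces $\mathbf f\le_{\rm lex}(0,\dots,0,-\gamma)$ for some $\gamma>0$.

In round $i$, Min stays at $I_3$ for $i$ times the elapsed time. Let $T_i$ be the time at which the load vertex is reached. Min picks $t_0=iT_i$, follows the valid path with all $t_k=t_0$, and loops $t_0$ times at the cash vertex. Every applicable test then holds.

If Max loops forever somewhere, the first nonzero objective is an $\mathsf{idle}$ or $\mathsf{own}$ objective, and it equals $-1$. So assume there are infinitely many rounds. At the ends of the stays at $I_3$, all averages tend to 0. Hence the first eleven objectives are at most 0, and we may assume that they all equal 0.

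During challenge $j$ in round $i$, the total weights of $\mathsf{own}_j$ and $\mathsf{opp}_j$ add up to at most $T_i+L_j\le T_i$. The elapsed time is at least $iT_i$. Since $\mathsf{own}_j=0$, the average of $\mathsf{opp}_j$ is at most $o(1)$ at these times. Its total grows at no other time, so $\mathsf{opp}_j\le0$. The total of $\mathsf{debt}$ is never positive, so $\mathsf{debt}\le0$.

In what follows, constants depend only on the length of the halting path. A challenge in round $i$ starts at time $O(t_0)$. If it lasts $q$ steps, then at time $O(t_0)+q$ the total of $\mathsf{own}_j$ is at most $O(t_0)-q$. So $\mathsf{own}_j=0$ forces $q=O(t_0)$ in all late rounds. These rounds end at time $O(t_0)$ and contain $t_0$ cash iterations. Hence $\mathsf{cash}\le-\gamma$ for a constant $\gamma>0$.

*Case 2: No valid halting path exists.* We show that Max enforces $\mathbf f\ge_{\rm lex}\mathbf 0$.

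In round $i$, Max stays at $I_1$ and then at $I_2$, each time for $i$ times the elapsed time. Let $\eta_0=0$, and let $\eta_k=2^{-k-2}$ for $k\ge1$. After step $k$, Max challenges if some applicable test has $L_j\ge\eta_kt_0$, and then loops exactly $L_j^+$ times.

Suppose steps $1,\dots,k$ are not challenged. The tests on $D$ give $t_0>0$ and $|t_l-t_0|<(\eta_{l-1}+\eta_l)t_0$ for $1\le l\le k$. Thus $\sum_l|t_l-t_0|<t_0/2$. In particular $t_l\ge t_0/2$, and $N_c$ differs by less than $t_0/2$ from $t_0$ times the value of counter $c$. The tests on $N_c$ now show that the path is valid. So it does not halt, and every completed round contains a challenge.

If there are finitely many rounds, there are two possibilities. Either Min stays at $I_3$ forever and $\mathbf f=\mathbf 0$, or eventually every edge is counted by $\mathsf{busy}$ and $\mathbf f=(0,0,1,\dots)$. So assume there are infinitely many rounds.

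The stays at $I_1$ and $I_2$ make every lim sup objective nonnegative. The totals of $\mathsf{busy}$ and $\mathsf{own}_j$ are never negative. Hence the first twenty objectives are at least 0, and we may assume that they all equal 0. Suppose, for a contradiction, that $\mathsf{cash}<-\gamma$ for some $\gamma>0$.

Let $E_i$ be the time at which round $i$ begins. The fraction of time spent in the cash loop peaks when this loop is left. So in infinitely many rounds $i$, the loop is left at some time $T$ after $q$ iterations, where $E_i+q>\gamma T$. We have $E_i\le T/i$, and $\mathsf{debt}=0$ gives $q-t_0-E_i\le o(T)$. Hence $t_0\ge\gamma T/2$ in all late such rounds.

Let test $j$ be challenged after step $k$ of such a round. Then $(k-1)t_0/2\le T$, so $k\le1+4/\gamma$. At the end of the challenge, which is before time $T$, the total of $\mathsf{opp}_j$ is at least
$$L_j^+-L_j^--E_i\ \ge\ \eta_kt_0-E_i\ \ge\ \gamma'T$$
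for large $i$, where $\gamma'>0$ depends only on $\gamma$. Some $j$ occurs infinitely often, so $\mathsf{opp}_j>0$. This is a contradiction.

Thus Max can guarantee $\mathbf 0$ if and only if the machine has no valid halting path. ∎
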